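\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Tiling by rectangles and Pick interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which rectangles can be tiled by rectangles of prescribed shapes, and how many tiles are needed. The Galois conjugates of the side ratios are treated as frequencies at which an alternating-current network must have prescribed conductance. We prove:
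\begin{itemize}
\item an algorithmic criterion for tiling a rectangle by rectangles of two given algebraic ratios, of any degree;
\item a similar criterion for any number of ratios forming a geometric progression with algebraic quotient;
\item a formula for the least number of similar rectangles tiling a square, exact up to a factor polynomial in the degree of their ratio.
\end{itemize}
This extends theorems of Freiling, Kenyon, Laczkovich, Rinne, Sharov, and Szekeres, and answers a question of Prasolov and Skopenkov for these progressions.
\end{abstract}

\section{Introduction}\label{intro}

All tilings in this paper are finite, and all rectangles have horizontal and vertical sides. The \emph{ratio} of a rectangle is its width divided by its height. The subject starts with a theorem of M.~Dehn.

\begin{theorem}\textup{\cite{D}}
The rectangles tilable by squares are exactly those of rational ratio.
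\end{theorem}

The general question was raised in \cite{FLR,KeKi}.

\begin{problem}\label{mainproblem}
Given $a_1,\dots,a_n>0$, find all $c$ such that a rectangle of ratio $c$ can be tiled by rectangles whose ratios belong to $\{a_1,\dots,a_n\}$.
\end{problem}

M.~Prasolov and M.~Skopenkov used alternating-current circuits to obtain a necessary condition.

\begin{theorem}\label{ps}\textup{\cite[Theorem 1.3]{PS}}
If such a tiling exists, then $c=C(a_1,\dots,a_n)$ for a function $C\in\Q(z_1,\dots,z_n)$ which is homogeneous of degree $1$ and has positive real part whenever all the $z_i$ do.
\end{theorem}

The converse holds for $n\le 2$ by \cite{D,FLR}, and \cite[Problem 1.4]{PS} asks about $n\ge3$. Even for $n=2$ the condition does not tell us how to decide whether a tiling exists. If $a_2/a_1$ is transcendental, then $C$ is determined by $c$ and can be tested by the Euclidean algorithm. If $a_2/a_1$ is algebraic, there are infinitely many candidates for $C$.

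Algorithmic answers were known in special cases: for quadratic irrationalities \cite[Theorem~7]{FLR}, \cite{Sharov}, for tilings of a rectangle by rectangles similar to itself \cite[Theorem 1.6]{PS}, and for tilings of a square by similar rectangles. The last of these is the following theorem.

\begin{theorem}\label{lfrs}\textup{\cite{FR,LS}}
Rectangles of ratios $c$ and $1/c$ tile a square if and only if $c$ is algebraic and all its conjugates have positive real parts.
\end{theorem}

The lack of an algorithm for two ratios is pointed out in \cite[\S2]{Sharov}. We give one, and extend it to geometric progressions of any length. After a horizontal stretching, such a progression becomes
\[
1,\ s,\ \dots,\ s^k .
\]

Let $s>0$ be algebraic of degree $d$, with conjugates $s_1=s,s_2,\dots,s_d$. For $x\in\Q(s)$ let $x_j$ be the image of $x$ under the embedding $s\mapsto s_j$. Arguments are taken in $(-\pi,\pi]$, and fractional powers are principal. Call the index $j$ \emph{inner}, \emph{boundary}, or \emph{outer} according as $k|\arg s_j|$ is less than, equal to, or greater than $\pi$. Given $c\in\Q(s)$, for inner and boundary $j$ put
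\[
u_j=s_j^{k/2},\qquad v_j=c_j/u_j .
\]
Consider the numbers
\[
\frac{v_j+\bar v_l}{u_j+\bar u_l}.
\]
Those with $j$ and $l$ inner form the \emph{Pick matrix} $P$. Adding the rows with boundary $j$ gives the \emph{extended Pick matrix} $\widehat P$.

Our first result concerns $k=1$. In this case there are no outer indices, and the boundary ones correspond to the negative conjugates of $s$.

\begin{theorem}\label{two}
Let $s>0$ be algebraic and $c>0$. The following $2$ conditions are equivalent:
\begin{enumerate}[(1)]
\item a rectangle of ratio $c$ can be tiled by rectangles of ratios $1$ and $s$;
\item $c\in\Q(s)$, the matrix $P$ is positive semidefinite, and $\rank\widehat P=\rank P$.
\end{enumerate}
\end{theorem}

This also covers any number of ratios from one quadratic field, because they are nonnegative rational combinations of two of them. The rank condition is not redundant: it alone fails for $s=\sqrt2\,(2+\sqrt3)$ and $c=\sqrt2$.

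\begin{theorem}\label{progression}
Let $s>0$ be algebraic, $k\ge2$, and $c>0$. A rectangle of ratio $c$ can be tiled by rectangles of ratios $1,s,\dots,s^k$ if and only if at least one of the following holds:
\begin{enumerate}[(a)]
\item it can be tiled by rectangles of ratios $1$ and $s^k$;
\item $c\in\Q(s)$, the matrix $P$ is positive definite, and $\Real v_j\ge0$ for each boundary $j$.
\end{enumerate}
\end{theorem}

The matrices have algebraic entries, so both criteria can be checked by a finite computation. The case $k=2$ describes tilings by squares together with rectangles similar to a given one. As an example, the ratios $1,\sqrt[3]2,\sqrt[3]4$ tile every rectangle whose ratio lies in $\Q(\sqrt[3]2)$.

\begin{corollary}\label{converse}
For every $n$, the converse of Theorem~\ref{ps} holds if $a_1,\dots,a_n$ is a geometric progression with algebraic quotient.
\end{corollary}

Next we count the tiles. Let $c$ satisfy the condition of Theorem~\ref{lfrs}, and let $N(c)$ be the least number of rectangles of ratios $c$ and $1/c$ that tile a square. For rational $c$ the order of $N(c)$ was found by R.~Kenyon \cite{Ken}; tilings with few tiles are enumerated in \cite{Baez}.

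Let $H(c)$ be the largest absolute value of a coefficient of the primitive integer minimal polynomial of $c$. Let $\Lambda(c)$ be the largest modulus of a conjugate of $c$ or of $1/c$.

\begin{theorem}\label{number}
There is an absolute constant $A$ such that, for each $c>0$ of degree $d$ whose conjugates all have positive real parts,
\[
\tfrac19\bigl(d+\Lambda(c)+\log H(c)\bigr)\ \le\ N(c)\ \le\ A\,d^3\bigl(d+\Lambda(c)+\log H(c)\bigr).
\]
\end{theorem}

Thus $N(c)$ has order $\Lambda(c)+\log H(c)$ in each degree. The distance from the conjugates to the imaginary axis does not enter, although tilings cease to exist when a conjugate crosses this axis. The usual continued fraction tiling can have exponentially more tiles; see Example~\ref{cubic}.

We do not solve Problem~\ref{mainproblem} in general. Our criteria do not cover three arbitrary ratios, or progressions with $k\ge2$ and transcendental $s$.

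The rest of the paper has two parts, which share only \S\ref{circuits}. In \S\ref{ideas} we explain the interpolation method, and in \S\ref{proofs} we prove Theorems~\ref{two}, \ref{progression} and Corollary~\ref{converse}. In \S\ref{var} we discuss the sharpness of Theorem~\ref{number}. The tools for counting tiles are developed in \S\ref{general} and applied in \S\ref{finalproofs}.

\section{Main ideas}\label{ideas}

\subsection{Circuits and tilings}\label{circuits}

A \emph{network} is a finite connected graph, possibly with multiple edges, with two \emph{terminals} and a positive \emph{conductance} on each edge. It is \emph{planar} if it is drawn in a disc with the terminals on the boundary. The \emph{conductance of the network} is the current produced by a unit voltage between the terminals. Conductances $x$ and $y$ give $x+y$ in parallel and $xy/(x+y)$ in series.

\begin{lemma}\label{bsst}\textup{\cite{BSST}, \cite[Lemma 2.2 and \S5.2]{PS}}
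A tiling of a rectangle of ratio $c$ by $N$ rectangles gives a planar network of conductance $c$ with $N$ edges, whose conductances are the ratios of the tiles. If the rectangle has height $1$, then the heights and widths of the tiles are the voltage drops and the currents, and hence lie in the field generated by the ratios of the tiles. Conversely, a planar network of conductance $c$ with $N$ edges gives a tiling of a rectangle of ratio $c$ with one tile of the corresponding ratio for each edge carrying a nonzero current.
\end{lemma}

Call a function \emph{positive} if it is holomorphic and has nonnegative real part in the half-plane $\Real z>0$. The next lemma is due to R.~M.~Foster and W.~Cauer.

\begin{lemma}\label{foster}\textup{\cite{Foster,Cauer}, \cite[\S2.5 and \S5.3]{PS}}
Let $F\in\R(z)$ be nonzero, odd, and positive. Then
\begin{equation}\label{partial}
F(z)=az+\frac bz+\sum_i\frac{r_iz}{z^2+y_i},
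\end{equation}
where $a,b\ge0$, all $r_i>0$, and the $y_i>0$ are distinct. If $F\in\Q(z)$, then for each $u>0$ a rectangle of ratio $F(u)$ can be tiled by rectangles of ratios $u$ and $1/u$.
\end{lemma}

\subsection{Conjugate areas}

Until the end of \S\ref{proofs} we fix $s$ and $k$ and write $K=\Q(s)$. The necessary conditions come from the generalized areas used in \cite{D,FLR}.

\begin{lemma}\label{area}
Let a rectangle of width $c$ and height $1$ be tiled by rectangles of ratios $1,s,\dots,s^k$. For a tile $e$ of ratio $s^i$, let $h(e)$ be its height and put $\alpha(e)=2i/k-1$. Then $c$ and all the $h(e)$ lie in $K$, and for inner or boundary $j,l$ we have
\begin{equation}\label{areaformula}
v_j=\sum_e u_j^{\alpha(e)}\,h(e)_j\,\overline{h(e)_l}.
\end{equation}
If moreover $l$ is inner, then
\begin{equation}\label{pickformula}
\widehat P_{jl}=\sum_e h(e)_j\ \frac{u_j^{\alpha(e)}+\bar u_l^{\,\alpha(e)}}{u_j+\bar u_l}\ \overline{h(e)_l}.
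\end{equation}
\end{lemma}

\begin{proof}
Put a corner of the rectangle at the origin. By Lemma~\ref{bsst} all the vertices of the tiling have coordinates in $K$. To a rectangle of width $w\in K$ and height $h\in K$ assign the number $w_j\bar h_l$. This number is additive in each side. Extending all the cuts to a grid, we see that it is additive over the tiling. Dividing the resulting equality by $u_j$ gives~\eqref{areaformula}. Now exchange $j$ and $l$ in \eqref{areaformula}, take the complex conjugate, and add the two formulas. This gives~\eqref{pickformula}.
\end{proof}

\subsection{Interpolation}

We use the classical theorem of G.~Pick, transferred from the disc to the half-plane. Its use in network synthesis goes back to D.~Youla and M.~Saito \cite{YS}.

\begin{theorem}\label{pick}\textup{\cite{Pick,AM}}
Let $z_1,\dots,z_m$ be distinct points with positive real parts, and let $w_1,\dots,w_m\in\CC$. A positive function $F$ with all $F(z_j)=w_j$ exists if and only if the matrix $\bigl((w_j+\bar w_l)/(z_j+\bar z_l)\bigr)$ is positive semidefinite. If in addition its rank $r$ is less than $m$, then $F$ is unique, is rational of degree $r$, and is purely imaginary on the imaginary axis away from its poles.
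\end{theorem}

We also need Cauer's form of the Herglotz representation.

\begin{theorem}\label{herglotz}\textup{\cite{Cauer32}}
If $F$ is positive and $F(\bar z)=\overline{F(z)}$, then
\[
F(z)=\int_{[0,\infty]}\frac{(1+y)z}{z^2+y}\,d\mu(y)
\]
for a finite nonnegative measure $\mu$. At $y=\infty$ the integrand is understood as $z$.
\end{theorem}

\subsection{Resonance}

Pick's theorem gives a function with real parameters and takes care of the inner indices only. A tiling needs rational parameters and the correct values at all the conjugates. The next two lemmas close this gap.

Let $V$ be the real vector space of all $(x_1,\dots,x_d)\in\CC^d$ such that $x_l=\bar x_j$ whenever $s_l=\bar s_j$. We regard $K$ as a subset of $V$. A basis of $K$ over $\Q$ is a basis of $V$ over $\R$.

Let $S\subset K$ be the set of ratios of the rectangles tilable by rectangles of ratios $1,s,\dots,s^k$. It is closed under parallel and series connection, and hence under multiplication by positive rationals. So its closure $\overline S$ in $V$ is a convex cone.

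\begin{lemma}\label{interior}
If $c\in K$ is an interior point of $\overline S$, then $c\in S$.
\end{lemma}

\begin{proof}
Take a $d$-dimensional simplex in $\overline S$ containing $c$ in its interior. Move its vertices slightly so that they belong to $S$. The barycentric coordinates of $c$ are then positive and rational.
\end{proof}

Informally, the next lemma says that near a boundary or outer conjugate one can produce a resonance. A weakly attached resonator changes the conductance at that conjugate and almost nowhere else. The Pick matrix of a vector $x\in V$ is defined as before, with $x_j$ in place of $c_j$.

\begin{lemma}\label{resonance}
Suppose that $x\in V$ has positive semidefinite Pick matrix and $\Real(x_j/u_j)\ge0$ for each boundary $j$. Then $x\in\overline S$.
\end{lemma}

\begin{proof}
Let $V_j\subset V$ consist of the vectors whose coordinates vanish except at $s_j$ and $\bar s_j$. The $j$-th coordinate identifies $V_j$ with $\R$ or $\CC$.

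Let $Q$ be a polynomial of degree at most $k$ with nonnegative rational coefficients, and let $\gamma$ be rational with $0<\gamma<Q(0)$. Connect $\gamma$ and $Q(s)-\gamma$ in series and divide by $\gamma^2$. We get
\begin{equation}\label{resonator}
\frac1\gamma-\frac1{Q(s)}\in S .
\end{equation}

\emph{Outer indices.} We show that $V_j\subset\overline S$ for outer $j$. In this case $k\ge2$.

The numbers $1,s_j,\dots,s_j^k$ do not lie in a closed half-space of $V_j$ whose boundary passes through $0$. This is clear for $s_j<0$. Otherwise their arguments advance by steps smaller than $\pi$ through a total angle greater than $\pi$, so they can neither stay in a closed half-plane nor jump over its complement. Hence a combination of these numbers with strictly positive coefficients vanishes.

Thus $Q(s_j)=0$ for a real polynomial $Q$ of degree $k$ with positive coefficients. Adding a small multiple of the minimal polynomial of $s_j$ over $\R$, we arrange that $Q$ vanishes at no conjugate other than $s_j$ and $\bar s_j$.

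Given a nonzero $w\in V_j$, take a real polynomial $R$ of degree at most $1$ with $R(s_j)=-1/w$. Fix a rational $\gamma\in(0,Q(0))$. For small $\varepsilon>0$ the polynomial $Q+\varepsilon R$ has positive coefficients and vanishes at no conjugate. By \eqref{resonator} and rational approximation, the vector with coordinates
\begin{equation}\label{limit}
\frac\varepsilon\gamma-\frac{\varepsilon}{Q(s_l)+\varepsilon R(s_l)}
\end{equation}
belongs to $\overline S$. As $\varepsilon\to0$ it tends to $w\in V_j$.

So the outer coordinates of a vector in $\overline S$ can be changed at will. We disregard them in the rest of the proof.

\emph{Boundary indices.} Let $\arg s_j=\pi/k$. Then $u_j=i|u_j|$, so $\Real(w/u_j)\ge0$ means $\Imaginary w\ge0$. We show that each nonzero $w\in V_j$ with $\Imaginary w\ge0$ belongs to $\overline S$.

Take $Q(z)=z^k+|s_j|^k$. Among the inner and boundary conjugates it vanishes only at $s_j$ and $\bar s_j$. Since $\Imaginary(-1/w)\ge0$, we have $-1/w=R(s_j)$ for some real $R(z)=\rho_0+\rho_1z$ with $\rho_1\ge0$. (For $k=1$ the number $w$ is real, and we take $\rho_1=0$.) For small $\varepsilon>0$ the coefficients of $Q+\varepsilon R$ are nonnegative, and \eqref{limit} again tends to $w$.

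\emph{Inner indices.} The numbers $u_j$ with inner $j$ are distinct and have positive real parts. By Theorem~\ref{pick} there is a positive $F$ with $F(u_j)=x_j/u_j$ for these $j$. Averaging $F(z)$ and $\overline{F(\bar z)}$, we may apply Theorem~\ref{herglotz}. Thus
\[
x_j=\int_{[0,\infty]}\frac{(1+y)s_j^k}{s_j^k+y}\,d\mu(y)\qquad\text{for inner }j.
\]
The integrand is continuous on $[0,\infty]$. Approximate $\mu$ by a finite sum of point masses with positive rational positions and weights. Since $ys^k/(s^k+y)$ is a series connection of $y$ and $s^k$, we obtain $x'\in S\cap\Q(s^k)$ whose inner coordinates are as close to those of $x$ as we wish.

The boundary coordinates of $x'$ are real, because $s_j^k$ is real for boundary $j$. By the previous two steps, we can replace the boundary and outer coordinates of $x'$ by those of $x$ without leaving $\overline S$. Hence $x\in\overline S$.
\end{proof}

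\section{Proof of main results}\label{proofs}

Let $m$ be the number of inner indices.

\subsection{Proof of Theorem~\ref{two}}

\begin{proof}
(1)$\implies$(2). Here each $\alpha(e)=\pm1$. Put $X_{je}=h(e)_j$ if $\alpha(e)=1$, and $X_{je}=h(e)_j/u_j$ if $\alpha(e)=-1$. Let $Y$ be the matrix formed by the inner rows of $X$. Formula~\eqref{pickformula} says that $P=YY^*$ and $\widehat P=XY^*$. So $P$ is positive semidefinite, and
\[
\ker P=\ker Y^*\subset\ker\widehat P\subset\ker P .
\]

(2)$\implies$(1). For $k=1$ we have $\Real(x_j/u_j)=0$ for every $x\in V$ and every boundary $j$. If $P$ is positive definite, then Lemma~\ref{resonance} applies to all $x$ near $c$. So $c\in S$ by Lemma~\ref{interior}.

Now let $r=\rank P<m$. Let $F$ be the unique positive function with $F(u_j)=v_j$ for inner $j$. By uniqueness $F(\bar z)=\overline{F(z)}$. Since $F$ is also imaginary on the imaginary axis, it is odd. Write $F=f/g$ with coprime polynomials, so that $\max(\deg f,\deg g)=r$.

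\emph{The equality $F(u_j)=v_j$ holds for boundary $j$ as well.} For $\xi\in\ker P$ define polynomials of degree less than $m$ by
\[
f_\xi(z)=-\Pi(z)\sum_l\frac{\bar v_l\xi_l}{z+\bar u_l},\qquad
g_\xi(z)=\Pi(z)\sum_l\frac{\xi_l}{z+\bar u_l},\qquad
\Pi(z)=\prod_l(z+\bar u_l),
\]
where $l$ runs over the inner indices. Add one more interpolation point $z$ with the value $F(z)$. The enlarged matrix is positive semidefinite, and its Hermitian form vanishes on $(\xi,0)$. So this vector lies in its kernel. The last row gives $F(z)g_\xi(z)=f_\xi(z)$.

Therefore $f_\xi=\varphi_\xi f$ and $g_\xi=\varphi_\xi g$ for a polynomial $\varphi_\xi$ of degree less than $m-r$. The linear map $\xi\mapsto\varphi_\xi$ is injective, since $g_\xi=0$ only for $\xi=0$. As $\dim\ker P=m-r$, there is $\xi$ with $\varphi_\xi=1$.

By the rank condition $\widehat P\xi=0$. For boundary $j$ this reads $v_jg(u_j)=f(u_j)$. Since $f$ and $g$ are coprime, $g(u_j)\ne0$ and $F(u_j)=v_j$.

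\emph{The function $F$ has rational coefficients.} Write $zF(z)=G(z^2)$. We have shown that $G(s_j)=c_j$ for all $j=1,\dots,d$. Any automorphism $\tau$ of the field $\CC$ permutes the pairs $(s_j,c_j)$. Hence the function $F^\tau$, obtained by applying $\tau$ to the coefficients, agrees with $F$ at the $2d$ distinct points $\pm u_j$. The degree of $F-F^\tau$ is at most $2r<2d$. So $F^\tau=F$ for all $\tau$, that is, $F\in\Q(z)$.

By Lemma~\ref{foster} a rectangle of ratio $F(\sqrt s)=c/\sqrt s$ can be tiled by rectangles of ratios $\sqrt s$ and $1/\sqrt s$. Stretch this tiling horizontally by the factor $\sqrt s$.
\end{proof}

\subsection{Proof of Theorem~\ref{progression}}

\begin{proof}
\emph{Necessity.} Take a tiling and assume that (a) fails. Then some tile $e_0$ has $|\alpha(e_0)|<1$. Formula~\eqref{areaformula} with $l=j$ gives $\Real v_j\ge0$ for boundary $j$.

The functions $z^\alpha$ with $|\alpha|\le1$ are positive. So by Theorem~\ref{pick} each tile contributes a positive semidefinite summand to $P$ in \eqref{pickformula}. The function $z^{\alpha(e_0)}$ is not imaginary on the imaginary axis, and all the numbers $h(e_0)_j$ are nonzero. Hence the summand of $e_0$ is positive definite, and (b) holds.

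\emph{Sufficiency.} Assume (b). If $\Real v_j>0$ for all boundary $j$, then $c\in S$ by Lemmas~\ref{resonance} and~\ref{interior}.

It remains to consider the case $\Real v_j=0$ for some boundary $j$. Then $c_j$ is real. Put
\[
t=s^k,\qquad L=\{x\in K: x_j\in\R\}.
\]
The field $L$ contains $c$ and $t$. Let $\nu=[K:L]$, so that $\nu\le[K:\Q(t)]\le k$.

The norm of $s$ over $L$ is a product of $\nu$ roots of $z^k-t$. It is real, so it equals $\pm s^\nu$. Thus $s^\nu\in L$, and $s_j^\nu$ is real. Since $|\arg s_j|=\pi/k$, this forces $\nu=k$. Hence $L=\Q(t)$, the number $c$ lies in $\Q(t)$, and $z^k-t$ is irreducible over $\Q(t)$.

It follows that every $k$-th root of every conjugate of $t$ is a conjugate of $s$. So $s_l\mapsto s_l^k$ is a bijection from the inner conjugates of $s$ to the conjugates of $t$ lying off the negative real axis. Therefore $P$ is also the Pick matrix of $c$ for the two ratios $1$ and $t$. It is positive definite, so the rank condition holds automatically, and Theorem~\ref{two} gives a tiling.
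\end{proof}

\subsection{Proof of Corollary~\ref{converse}}

\begin{proof}
For $n=1$ the number $c/a_1$ is a positive rational, and there is nothing to prove. Otherwise, by homogeneity, assume that the ratios are $1,s,\dots,s^k$.

Let $c=C(1,s,\dots,s^k)$ with $C$ as in Theorem~\ref{ps}. Put $G(x)=C(1,x,\dots,x^k)\in\Q(x)$. Then $c_j=G(s_j)$ for all $j$. The function
\[
F(z)=G(z^{2/k})/z=C(z^{-1},z^{-1+2/k},\dots,z)
\]
is positive, and $F(u_j)=v_j$ for inner $j$. So $P$ is positive semidefinite. By continuity $\Real v_j\ge0$ for boundary $j$.

If $P$ is positive definite, apply Theorem~\ref{two} or~\ref{progression}. Otherwise Theorem~\ref{pick} shows that $F$ is rational and imaginary on the imaginary axis. Being real for $z>0$, it is odd. Write $zF(z)=G_1(z^2)$. Then $G(x)=G_1(x^k)$, so $G_1$ and $F$ have rational coefficients. Apply Lemma~\ref{foster} with $u=s^{k/2}$ and stretch by the factor $u$.
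\end{proof}

\section{Variations}\label{var}

We turn to the number of tiles. The first example shows what Theorem~\ref{number} gains over the continued fraction construction.

\begin{example}\label{cubic}
Let $M$ be a large prime and let $c$ be the real root of $M(z-1)(z^2+1)+1$. This polynomial is irreducible, by the Eisenstein criterion applied to its reverse. Its roots are close to $1$ and $\pm i$. The continued fraction is
\[
c+\frac1{Mc+\dfrac{M-1}{c}}=1,
\]
and it gives a tiling of a square with $2M$ tiles. By Theorem~\ref{number} the least number of tiles has order $\log M$.
\end{example}

Some dependence on the degree in Theorem~\ref{number} is unavoidable.

\begin{theorem}\label{typical}
Fix $d\ge1$. Among the numbers $c$ of degree $d$ with $H(c)\le X$ and with all conjugates in the interval $(1,2)$, the proportion of those satisfying $N(c)>\frac d7\log H(c)$ tends to $1$ as $X\to\infty$.
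\end{theorem}

\begin{problem}
Can the factor $d^3$ in Theorem~\ref{number} be replaced by $d$?
\end{problem}

For rectangles other than the square, heights and sizes of conjugates do not give a logarithmic bound.

\begin{theorem}\label{rectangle}
Let $s=\sqrt[3]2$ and let $M$ be a positive integer. The least number of rectangles of ratios $1$ and $s$ tiling a rectangle of ratio $s+1/M$ is $M+1$.
\end{theorem}

\section{Generalization of main ideas}\label{general}

Lemmas~\ref{interior} and~\ref{resonance} give no control over the size of a tiling. Here we develop quantitative substitutes. Constants in $O(\cdot)$ are absolute. The \emph{height} of a rational number in lowest terms is the larger of the absolute values of its numerator and denominator. We use Kenyon's upper bound.

\begin{theorem}\label{kenyon}\textup{\cite{Ken}}
A rectangle whose ratio $\rho$ is a rational number of height $X$ can be tiled by $O(\rho+1/\rho+\log X)$ squares.
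\end{theorem}

Thus rational numbers with many digits need few tiles, provided that they are neither very large nor very small. We shall build a network in which only such numbers occur.

\subsection{Spanning trees}

The lower bounds come from counting spanning trees, as in \cite{BSST,Ken}. Take a tiling of a square by $N$ rectangles of ratios $c$ and $1/c$, and consider its network. Give weight $2$ to the edges of the first kind and weight $0$ to the others. Join the terminals by an extra edge of weight $1$. Put
\[
W(z)=\sum_i w_iz^i,
\]
where $w_i$ is the number of spanning trees of total weight $i$ in the resulting graph.

\begin{lemma}\label{trees}
We have $W(-c)=0$, $\deg W\le2N$, and $W(1)\le2^N$. Each nonzero root $z$ of $W$ satisfies $1/(4N)<|z|<4N$.
\end{lemma}

\begin{proof}
Multiply all conductances by $c$. The edges now have conductances $c^2$ and $1$, and the network has conductance $c$. By Kirchhoff's formula this conductance equals
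\[
\sum_{i\text{ even}}w_ic^i\Big/\sum_{i\text{ odd}}w_ic^{i-1}.
\]
Hence $W(-c)=0$. A spanning tree has at most $N$ edges and is determined by its intersection with the $N$ original edges. This gives the next two bounds.

Let $p=\deg W$. A spanning tree of weight $i<p$ can be made heavier by exchanging a single edge. The weight grows by $1$ or $2$, and growth by $1$ involves the extra edge. Counting the ways to undo an exchange, we get
\[
w_i\le Nw_{i+1}+N^2w_{i+2}\qquad(i<p).
\]
By induction $w_{p-i}\le(2N)^iw_p$. So for $|z|\ge4N$ the leading term of $W(z)$ exceeds in modulus the sum of all the others. Exchanges that make a tree lighter give the bound for $1/|z|$ in the same way.
\end{proof}

\subsection{Stable polynomials}

Call a real polynomial \emph{stable} if its leading coefficient is positive and all its roots have negative real parts. All the coefficients of a stable polynomial are positive. The first assertion below is classical.

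\begin{lemma}\label{stable}
Let $q(z)=\sum q_iz^i$ be stable of degree $D=2d+2$. Write $q(z)=E(z^2)+zB(z^2)$. Then the function
\[
F(z)=\frac{q(z)+q(-z)}{q(z)-q(-z)}=\frac{E(z^2)}{zB(z^2)}
\]
has the form \eqref{partial} with $d$ terms in the sum, and $B(x)=q_{D-1}\prod_i(x+y_i)$. Moreover,
\[
a=\frac{q_D}{q_{D-1}},\qquad b=\frac{q_0}{q_1},\qquad
y_i+\frac{r_i}a\le\frac{q_{D-2}}{q_D},\qquad
\frac1{y_i}+\frac{r_i}{b\,y_i}\le\frac{q_2}{q_0}.
\]
\end{lemma}

\begin{proof}
For $\Real z>0$ we have $|q(-z)|<|q(z)|$. So $F$ is positive, and Lemma~\ref{foster} applies. The fraction is in lowest terms, because $q(z)$ and $q(-z)$ have no common roots. This identifies the roots of $B$. Compare the two leading coefficients in
\[
E(x)=B(x)\Bigl(ax+b+\sum_i\frac{r_ix}{x+y_i}\Bigr).
\]
We get the formula for $a$ and the equality $q_{D-2}/q_D=\sum y_i+(b+\sum r_i)/a$. Apply the same argument to $z^Dq(1/z)$. Its function is $F(1/z)$, with parameters $b,a,r_i/y_i,1/y_i$ in place of $a,b,r_i,y_i$. This gives the other two formulas.
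\end{proof}

\subsection{Rational frequencies}

Let $c$ be as in Theorem~\ref{number}. Put
\[
H=H(c),\qquad \lambda=\lceil\Lambda(c)\rceil,\qquad D=2d+2,\qquad h=d+\log H .
\]
By Cauchy's bound for the roots, $\lambda\le2H$.

\begin{lemma}\label{rational}
There are positive rational numbers $a,b,r_1,\dots,r_d,y_1,\dots,y_d$ of height $e^{O(d^2h)}$ such that
\begin{equation}\label{one}
ac+\frac bc+\sum_{i=1}^d\frac{r_ic}{c^2+y_i}=1
\end{equation}
and
\begin{equation}\label{bounds}
\frac1{2D\lambda}\le a,\,b\le\frac2\lambda,\qquad
y_i,\ \frac1{y_i}\le D^2\lambda^2,\qquad
r_i,\ \frac{r_i}{y_i}\le2D^2\lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{A real solution.} Let $p$ be the primitive integer minimal polynomial of $c$. With a suitable sign, the polynomial
\[
q(z)=\pm p(-z)\,(z+\lambda)(\lambda z+1)(z+1)^d=E(z^2)+zB(z^2)
\]
is stable of degree $D$, and $q(-c)=0$. Its coefficients are positive integers of size $e^{O(h)}$. Its roots have moduli in $[1/\lambda,\lambda]$ and include $-\lambda$ and $-1/\lambda$. By Vieta's formulas,
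\begin{equation}\label{vieta}
\lambda\le\frac{q_{D-1}}{q_D},\ \frac{q_1}{q_0}\le D\lambda,\qquad
\frac{q_{D-2}}{q_D},\ \frac{q_2}{q_0}\le\frac{D^2\lambda^2}2 .
\end{equation}
By Lemma~\ref{stable}, $B(x)=q_{D-1}\prod_i(x+y_i^\circ)$ with $0<y_i^\circ\le D^2\lambda^2$. We shall perturb $q$ so that these numbers become rational while $-c$ remains a root.

\emph{An identity.} Consider the linear map
\[
(\delta,g)\mapsto\delta(z^2)+p(z)g(z),\qquad \deg\delta<d,\quad\deg g\le d+1,
\]
into the space of polynomials of degree less than $D$. Both spaces have dimension $D$. The squares of the $d$ roots of $p$ are distinct, because these roots have positive real parts. So the map is injective, and hence invertible.

Its matrix has integer entries of modulus at most $H$. The determinant and the cofactors are therefore at most $D!\,H^D=e^{O(dh)}$ in modulus. Thus there are $\delta_i,g_i$ with
\begin{equation}\label{bezout}
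\delta_i(z^2)+p(z)g_i(z)=z^{2i+1}\qquad(0\le i<d),
\end{equation}
whose coefficients are fractions with a common denominator and with numerators all of size $e^{O(dh)}$. In particular, $\delta_i(c^2)=c^{2i+1}$.

\emph{The perturbation.} Let $\beta$ be a positive integer, to be chosen below. Take $y_i\in2^{-\beta}\mathbb Z$ with $|y_i-y_i^\circ|\le2^{-\beta}$. Define
\[
\widetilde B(x)=q_{D-1}\prod_i(x+y_i)=B(x)+\sum_{i=0}^{d-1}\eta_ix^i,\qquad
\widetilde E=E+\sum_{i=0}^{d-1}\eta_i\delta_i,
\]
and put $\tilde q(z)=\widetilde E(z^2)+z\widetilde B(z^2)$. Then $\tilde q(-c)=0$, and $\tilde q$ has the same leading term as $q$. The numbers $\eta_i$, the coefficients of $\tilde q-q$, and the values of $\tilde q-q$ in the disc $|z|\le2\lambda$ are all at most $2^{-\beta}e^{O(dh)}$ in modulus.

\emph{Stability.} All the roots of $q$ lie in the domain
\[
\Omega=\{z:\ \Real z<0,\ 1/(2\lambda)<|z|<2\lambda\}.
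\]
On the two arcs of $\partial\Omega$ we have $|q|\ge(2\lambda)^{-D}$. For a purely imaginary $z\in\partial\Omega$, take imaginary parts in \eqref{bezout} with index $0$. Since $\delta_0(z^2)$ is real, we get $|z|\le|p(z)|\,|g_0(z)|$. Hence
\[
|q(z)|\ge|p(-z)|=|p(z)|\ge e^{-O(dh)}.
\]
So we can choose $\beta=O(dh)$ such that $|\tilde q-q|<|q|$ on $\partial\Omega$ and all the coefficients of $\tilde q-q$ are less than $1/3$ in modulus. By Rouch\'e's theorem $\tilde q$ is stable.

\emph{Conclusion.} Apply Lemma~\ref{stable} to $\tilde q$. The equality $\tilde q(-c)=0$ gives \eqref{one}. The coefficients of $q$ are at least $1$, so the perturbation changes each quotient in \eqref{vieta} by a factor between $1/2$ and $2$. This gives \eqref{bounds}.

The coefficients of $\tilde q$ have size $e^{O(h)}$ and a common denominator $2^{d\beta}e^{O(dh)}=e^{O(d^2h)}$. Therefore $a$, $b$, and
\[
r_i=-\frac{\widetilde E(-y_i)}{y_i\,\widetilde B'(-y_i)}
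\]
are rational numbers of height $e^{O(d^2h)}$.
\end{proof}

\subsection{Almost balanced bridges}

The numbers $r_i$ in Lemma~\ref{rational} can be extremely small, and a direct realization would then contain extremely thin rectangles. We obtain a small $r_i$ instead from a small imbalance in a Wheatstone bridge.

\begin{lemma}\label{bridge}
Let $g,y>0$ and $0<\theta<1$. Take the planar network with terminals $1,2$, further vertices $3,4$, and edge conductances
\[
c_{13}=c_{24}=g(1+\theta)z,\qquad c_{14}=c_{23}=g(1-\theta)z,\qquad c_{34}=gy/z .
\]
Its conductance is
\[
g(1-\theta^2)z+\frac{g\theta^2y\,z}{z^2+y}.
\]
\end{lemma}

\begin{proof}
Give the terminals the voltages $1/2$ and $-1/2$. By symmetry the voltages at $3$ and $4$ are $U$ and $-U$ for some $U$. The current law at vertex $3$ gives $2U=\theta z^2/(z^2+y)$. The total current is
\[
gz-2g\theta zU=gz-\frac{g\theta^2z^3}{z^2+y},
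\]
which is the stated expression.
\end{proof}

\section{Proof of variations}\label{finalproofs}

\subsection{Proof of Theorem~\ref{number}}

\begin{proof}
\emph{The lower bound.} Take a tiling with $N=N(c)$ tiles and let $W$ be its polynomial. The primitive minimal polynomial $p(z)$ of $c$ divides $W(-z)$ in $\mathbb Z[z]$. By Lemma~\ref{trees} we have $d\le2N$ and $\Lambda(c)<4N$. The standard inequalities for the Mahler measure $\mathcal M$ \cite[\S1.6]{BG} give
\[
H(c)\le2^d\mathcal M(p)\le2^d\mathcal M(W)\le2^dW(1)\le2^{3N}.
\]
Adding the three bounds, we get $d+\Lambda(c)+\log H(c)\le9N$.

\emph{The upper bound.} Take the numbers from Lemma~\ref{rational}, and let $F$ be the function \eqref{partial} with these parameters. Then $F(c)=1$. Put $\kappa=1/(8D^2\lambda)$. We realize each term $rz/(z^2+y)$ of $F$ by a separate network. First let $y\ge1$.

If $r/y\ge\kappa$, connect edges of conductances $r/z$ and $(r/y)z$ in series. This gives exactly the required term, and by \eqref{bounds} we have $\kappa\le r/y\le r\le2D^2\lambda$.

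If $r/y<\kappa$, take the integer $l\ge1$ such that $g=4^lr/y$ lies in $[\kappa,4\kappa)$. Use the bridge of Lemma~\ref{bridge} with $\theta=2^{-l}$. It gives the required term plus an extra term $a'z$ with $0<a'<4\kappa$. By \eqref{bounds} its coefficients satisfy
\[
\kappa/2\le g(1\pm\theta)\le6\kappa,\qquad \kappa\le gy\le\lambda/2 .
\]

Now let $y<1$. The substitution $z\mapsto1/z$ replaces $(r,y)$ by $(r/y,1/y)$ and preserves \eqref{bounds}. So the same construction applies. The extra term, if there is one, is now $b'/z$ with $0<b'<4\kappa$.

The coefficients of the extra terms of each kind sum to less than
\[
4d\kappa\le\frac1{4D\lambda}\le\tfrac12\min(a,b).
\]
Connect all the networks in parallel, together with two single edges of conductances $(a-\sum a')z$ and $(b-\sum b')/z$. We get a planar network of conductance $F(z)$ with at most $5d+2$ edges. Each edge has conductance $\rho z$ or $\rho/z$, where $\rho$ is rational and
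\[
\rho+1/\rho=O(d^2\lambda).
\]

Each exponent $l$ is $O(d^2h)$, by the bound on the heights of $r$ and $y$. So $\rho$ has height $e^{O(d^2h)}$ for all edges except the last two. For those two, $\rho$ is a sum of at most $d+1$ rational numbers of such height, and has height $e^{O(d^3h)}$.

Put $z=c$. By Lemma~\ref{bsst} a square is tiled by rectangles of ratios $\rho c$ and $\rho/c$, at most one for each edge. A horizontal stretching turns a tiling of a rectangle of ratio $\rho$ by squares into a tiling of a rectangle of ratio $\rho c^{\pm1}$ by rectangles of ratio $c^{\pm1}$. By Theorem~\ref{kenyon} the total number of tiles is
\[
O(d)\cdot O(d^2\lambda+d^2h)+O(d^3h)=O\bigl(d^3(d+\Lambda(c)+\log H(c))\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{typical}}

\begin{proof}
The polynomial $W$ of a tiling with $N$ tiles is determined by a rooted planar map with $N+1$ edges and a coloring of $N$ of them in two colors. There are at most $12^{N+1}$ such maps \cite{Tutte}, and $W$ has at most $2N$ roots. So for each $T\ge0$ at most
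\[
\sum_{1\le N\le T}2N\cdot2^N\cdot12^{N+1}\le e^{7T}
\]
numbers $c$ have $N(c)\le T$. In particular, at most $X^d$ numbers have $N(c)\le\frac d7\log X$.

On the other hand, the real polynomials of degree $d$ with $d$ simple roots in $(1,2)$ form a nonempty open cone in $\R^{d+1}$. Primitive integer polynomials have positive density in this cone, and reducible ones have density zero \cite{vdW}. Thus for large $X$ the number of $c$ under consideration is at least $X^{d+1}$ times a positive constant depending on $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{rectangle}}

\begin{proof}
One rectangle of ratio $s$ next to a column of $M$ squares gives a tiling with $M+1$ tiles.

Conversely, take any tiling. Replace the conductance $s$ in its network by a variable $t$, and let $G(t)\in\Q(t)$ be the resulting conductance. The function $G(z^2)/z$ is the conductance of a network with edges $z$ and $1/z$, so it is positive \cite[Lemma 2.3]{PS}. It takes the value $v_j$ at $u_j$ for all three indices $j$, which are inner. The same is true of $z+1/(Mz)$.

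Here $P_{jl}=1+1/(Mu_j\bar u_l)$, so $\rank P\le2<3$. By the uniqueness in Theorem~\ref{pick} we get $G(t)=t+1/M$.

Let $t\to0$. We see that the edges of conductance $1$ by themselves connect the terminals and have total conductance $1/M$. A path between the terminals formed by $\ell$ such edges has conductance $1/\ell$, so $1/\ell\le1/M$. Thus the tiling contains at least $M$ squares. It also contains a tile of ratio $s$, since $G$ is not constant.
\end{proof}

\end{document}
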